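\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}

\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\on}{\mathrm{ON}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{\bfseries Scalar product of Bethe vectors\\ from the removal of one site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Galleas's multiple contour integral for the scalar product of
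Bethe vectors of the six-vertex model, both off-shell and on-shell. We sum over the spin at the
first site, exchange the two sets of rapidities and subtract. The result is a recursion whose iteration
is the integral. We also prove that, for generic parameters, this integral spans the
polynomial solutions of Galleas's functional equations.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The algebraic Bethe ansatz \cite{TF,KBI} produces the eigenvectors of an integrable
chain by applying creation operators to a reference state. To pass from these vectors to
correlation functions one has to know their scalar products. For the six-vertex model this study
began with Korepin's proof of the Gaudin norm formula \cite{Korepin}. When one of the two vectors
is an eigenvector the scalar product is Slavnov's determinant \cite{Slavnov}. When neither is,
it can be written as a sum of products of determinants \cite{KBI} or as a multiple integral \cite{dGGS}.

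In \cite{Galleas} Galleas showed that the off-shell scalar product satisfies two linear functional
equations, and from them he obtained a new representation by a $2n$-fold contour integral, $n$ being
the number of creation operators. His derivation uses the polynomial structure of the scalar
product, a family of its zeroes and its asymptotic behaviour. It then requires ten specialisations of the
equations, their solution for $n=1$, and a uniqueness property quoted from earlier work. The method
is reviewed in \cite{GalleasReview} and carried over to open chains in \cite{GalleasOpen}, while
\cite{Lamers} discusses its rigorous form for the domain wall partition function. In the on-shell
case linear equations of the same kind lead to determinants \cite{GalleasDet,BS}. We know of no second
derivation of the off-shell integral of \cite{Galleas}.

Our aim is to obtain that integral from a single subtraction. Summing over the spin at the first
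site expresses the scalar product through those of a shorter chain, with $n$ and with $n-1$ creation
operators. The term with $n$ operators is symmetric in the two sets of rapidities, but its
coefficient is not. We can therefore eliminate it, and what is left is the recursion solved by
the integral. No zeroes, asymptotics or uniqueness are needed, the normalisation is automatic, and the
inhomogeneities are arbitrary. Uniqueness for the functional equations becomes a separate question.
We prove it under an explicit genericity condition and show by an example that some condition is necessary.

The ingredients are classical. The decomposition of a Bethe vector that we use is the simplest
case of the two-site formula of Izergin and Korepin \cite{IK}, which has been applied to scalar
products for instance in \cite{HLPRS}. The reordering of sites by the Yang-Baxter equation is used as in
\cite{Korepin}, and sums over permutations are turned into integrals as in \cite{dGGS,Galleas}.
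The subtraction is a relative of the summation of geometric series in the coordinate Bethe
ansatz; see \cite{Forms}, where an overlap on a half-line is compared with its shift by one site.
The recursion itself is due to Galleas, and what we add is the way of reaching it. We take from the
literature only the textbook formulas recalled in Section~\ref{sec:bethe}.

The functional equations are derived in Section~\ref{sec:FN}. Section~\ref{sec:scalar} contains
the off-shell and on-shell formulas, Theorems~\ref{thm:off} and \ref{thm:on}, and
Section~\ref{sec:conclusion} some final comments. The three lemmas are proved in Appendices
\ref{app:sym} to \ref{app:unique}.

\section{The six-vertex model and its Bethe vectors}
\label{sec:bethe}

We keep the conventions of \cite{Galleas}, except that we write $x_i$, $y_i$ and $z$ for the variables
called there $\lambda_i^C$, $\lambda_i^B$ and $\lambda_0$.

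\paragraph{Monodromy matrix.} Let $a(u)=\sinh(u+\gamma)$, $b(u)=\sinh u$ and $c=\sinh\gamma\neq 0$.
The matrix
\begin{equation}
\label{rmat}
\cR(u)=\begin{pmatrix} a(u)&0&0&0\\ 0&b(u)&c&0\\ 0&c&b(u)&0\\ 0&0&0&a(u)\end{pmatrix}
\end{equation}
acts on $\mathbb{C}^2\otimes\mathbb{C}^2$ and solves the Yang-Baxter equation
\begin{equation}
\label{yb}
\cR_{12}(u-v)\,\cR_{13}(u)\,\cR_{23}(v)=\cR_{23}(v)\,\cR_{13}(u)\,\cR_{12}(u-v)\;.
\end{equation}
Given $\mu_1,\dots,\mu_L\in\mathbb{C}$, we define operators $A,B,C,D$ on $(\mathbb{C}^2)^{\otimes L}$ by
\begin{equation}
\label{mono}
\cT(u)=\cR_{01}(u-\mu_1)\cdots\cR_{0L}(u-\mu_L)
=\begin{pmatrix}A(u)&B(u)\\ C(u)&D(u)\end{pmatrix},
\end{equation}
where the $2\times2$ matrix refers to the auxiliary space $0$.

\paragraph{Notation.} We put $a_l(u)=a(u-\mu_l)$, $b_l(u)=b(u-\mu_l)$ and
\begin{equation}
\alpha(u)=\prod_{l=1}^L a_l(u)\,,\quad \delta(u)=\prod_{l=1}^L b_l(u)\,,\quad
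f(u,v)=\frac{a(u-v)}{b(u-v)}\,,\quad g(u,v)=\frac{c}{b(u-v)}\;.
\end{equation}
For a list $X=(x_1,\dots,x_n)$ we denote by $X_i$ the list with $x_i$ deleted. When one of the functions just
defined has a list as an argument, the product over the list is meant. Thus $a_1(X)=\prod_k a_1(x_k)$ and
$f(X_i,x_i)=\prod_{k\neq i}f(x_k,x_i)$.

\paragraph{Bethe vectors.} Let $\ket{\up},\ket{\dn}$ be the standard basis of $\mathbb{C}^2$, let
$\ket{0}=\ket{\up}^{\otimes L}$ and let $\bra{0}$ be its transpose. The Bethe vectors and their duals are
\begin{equation}
\ket{Y}=B(y_1)\cdots B(y_n)\ket{0}\;,\qquad \bra{X}=\bra{0}C(x_1)\cdots C(x_n)\;.
\end{equation}
They are symmetric in their arguments, because $[B(u),B(v)]=[C(u),C(v)]=0$.

\paragraph{Action of $A$ and $D$.} For a function $\varphi$ of $n$ variables set
\begin{equation}
\label{ops}
\begin{aligned}
\cA_X(z)\,\varphi(X)&=\alpha(z)f(X,z)\,\varphi(X)
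+\sum_{i=1}^n g(z,x_i)\,\alpha(x_i)f(X_i,x_i)\,\varphi(z,X_i)\;,\\
\cD_X(z)\,\varphi(X)&=\delta(z)f(z,X)\,\varphi(X)
+\sum_{i=1}^n g(x_i,z)\,\delta(x_i)f(x_i,X_i)\,\varphi(z,X_i)\;.
\end{aligned}
\end{equation}
The basic formulas of the algebraic Bethe ansatz \cite{TF}, \cite[Chapter VII]{KBI} then read
\begin{equation}
\label{action}
\begin{aligned}
A(z)\ket{Y}&=\cA_Y(z)\ket{Y}\;,&\qquad \bra{X}A(z)&=\cA_X(z)\bra{X}\;,\\
D(z)\ket{Y}&=\cD_Y(z)\ket{Y}\;,&\qquad \bra{X}D(z)&=\cD_X(z)\bra{X}\;.
\end{aligned}
\end{equation}

\paragraph{Scalar products.} The off-shell scalar product is the entire function
\begin{equation}
S_n(X|Y)=\langle X|Y\rangle\;.
\end{equation}
We have $S_0=1$, and $S_n=0$ for $n>L$, so we assume $1\le n\le L$. The scalar product is called on-shell when
the $y_i$ are distinct modulo $\ii\pi$ and solve the Bethe equations of the transfer matrix $\phi_1A+\phi_2D$,
\begin{equation}
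\label{BA}
\frac{\alpha(y_i)}{\delta(y_i)}=(-1)^{n-1}\,\frac{\phi_2}{\phi_1}\prod_{k\neq i}\frac{a(y_i-y_k)}{a(y_k-y_i)}\;,
\qquad 1\le i\le n\;,
\end{equation}
with both sides finite and non-zero. The $x_i$ remain free.

\section{Functional equations}
\label{sec:FN}

In $\bra{X}A(z)\ket{Y}$ and $\bra{X}D(z)\ket{Y}$ the middle operator may act to either side.
By \eqref{action}, the function $F=S_n$ therefore satisfies
\begin{align}
\label{typeA}
\cA_X(z)\,F(X|Y)&=\cA_Y(z)\,F(X|Y)\;,\\
\label{typeD}
\cD_X(z)\,F(X|Y)&=\cD_Y(z)\,F(X|Y)\;.
\end{align}
These are the equations of type A and type D of \cite{Galleas}, and this is how they are derived there.

Their solutions are sought in the space $\cP$ of functions which, in each of the $2n$ variables $u$, equal
$e^{-(L-1)u}$ times a polynomial of degree at most $L-1$ in $e^{2u}$. Every matrix element of $B(u)$ or $C(u)$
is a sum of products of $L$ weights, an odd number of which equal $c$. Hence $S_n\in\cP$.

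\section{Scalar product}
\label{sec:scalar}

A prime will mark the objects attached to the chain with sites $2,\dots,L$, so that
$\alpha=a_1\alpha'$ and $\delta=b_1\delta'$. For $L=1$ this chain is empty and $\cT'$ is the identity matrix.
The integral formulas rest on the first two of the following lemmas. The third serves only to relate them to
Section~\ref{sec:FN}.

\begin{lemma}[Exchange symmetry]\label{lem:sym}
We have $S_n(X|Y)=S_n(Y|X)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:sym}.
\end{proof}

\begin{lemma}[Removal of one site]\label{lem:site}
With respect to the first site, the Bethe vectors decompose as
\begin{align}
\label{ket}
\ket{Y}&=a_1(Y)\,\ket{\up}\otimes\ket{Y}'
+c\sum_{j=1}^n\delta'(y_j)\,a_1(Y_j)\,f(y_j,Y_j)\,\ket{\dn}\otimes\ket{Y_j}'\;,\\
\label{bra}
\bra{X}&=b_1(X)\,\bra{\up}\otimes\bra{X}'
+c\sum_{i=1}^n\alpha'(x_i)\,b_1(X_i)\,f(X_i,x_i)\,\bra{\dn}\otimes\bra{X_i}'\;.
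\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:site}.
\end{proof}

\begin{lemma}[Uniqueness]\label{lem:unique}
Suppose that the points $\mu_l+s\gamma$, with $1\le l\le L$ and $s=-1,0,\dots,n-1$, are distinct modulo $\ii\pi$.
Then every solution of \eqref{typeA} and \eqref{typeD} in $\cP$ is a constant multiple of $S_n$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:unique}.
\end{proof}

\subsection{Off-shell formula}
\label{sec:offshell}

The identities in the three steps below hold between meromorphic functions of $X$ and $Y$.

\paragraph{Step 1.} We pair \eqref{bra} with \eqref{ket} and divide by $b_1(X)a_1(Y)$. This gives
\begin{equation}
\label{pair}
\frac{S_n(X|Y)}{b_1(X)\,a_1(Y)}=S_n'(X|Y)
+c^2\sum_{i,j=1}^n\frac{\Gamma_{ij}(X|Y)\;S_{n-1}'(X_i|Y_j)}{a_1(x_i)\,b_1(x_i)\,a_1(y_j)\,b_1(y_j)}\;,
\end{equation}
where $\Gamma_{ij}(X|Y)=\alpha(x_i)\,\delta(y_j)\,f(X_i,x_i)\,f(y_j,Y_j)$.

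\paragraph{Step 2.} We subtract from \eqref{pair} the same identity with $X$ and $Y$ exchanged. By
Lemma~\ref{lem:sym}, applied to both chains, the term $S_n'$ cancels and we find
\begin{multline}
\label{rec}
\left[\frac{a_1(X)}{b_1(X)}-\frac{a_1(Y)}{b_1(Y)}\right]S_n(X|Y)\\
=c^2\sum_{i,j=1}^n\frac{a_1(X_i)\,a_1(Y_j)}{b_1(x_i)\,b_1(y_j)}
\Big[\Gamma_{ij}(X|Y)-\Gamma_{ji}(Y|X)\Big]S_{n-1}'(X_i|Y_j)\;,
\end{multline}
after multiplying by $a_1(X)a_1(Y)$. The bracket on the left is not identically zero, since $a/b$ is not constant.

\paragraph{Step 3.} We apply \eqref{rec} $n$ times, until $S_0=1$ is reached. The $i$-th application concerns the
chain with sites $i,\dots,L$. It removes one element of $X$ and one of $Y$, which we call $w_i$ and $\bar w_i$.
At that stage the bracket on the left of \eqref{rec} is $R_i$ and the bracket on the right is $(-1)^{L+i}\Lambda_i$, where
\begin{align}
\label{Ri}
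R_i&=\prod_{k=i}^n\frac{a_i(w_k)}{b_i(w_k)}-\prod_{k=i}^n\frac{a_i(\bar w_k)}{b_i(\bar w_k)}\;,\\
\Lambda_i&=\prod_{k=i}^L a(\bar w_i-\mu_k)\,b(\mu_k-w_i)\prod_{k=i+1}^n f(w_i,w_k)\,f(\bar w_k,\bar w_i)\nonumber\\
\label{Li}
&\quad-\prod_{k=i}^L a(w_i-\mu_k)\,b(\mu_k-\bar w_i)\prod_{k=i+1}^n f(w_k,w_i)\,f(\bar w_i,\bar w_k)\;.
\end{align}
Consequently
\begin{equation}
\label{sum}
S_n(X|Y)=\sum_{w,\bar w}\;\prod_{i=1}^n\left[\frac{(-1)^{L+i}\,c^2\,\Lambda_i}{b_i(w_i)\,b_i(\bar w_i)\,R_i}
\prod_{j=i+1}^n a_i(w_j)\,a_i(\bar w_j)\right],
\end{equation}
where $w$ runs over the $n!$ orderings of $X$ and $\bar w$ over those of $Y$.

\paragraph{Multiple contour integral.} It remains to read \eqref{sum} as a sum of residues. Multiplying its summand by
$\prod_{i<j}b(w_i-w_j)^2\,b(\bar w_i-\bar w_j)^2$ we get
\begin{equation}
\label{H}
H(w|\bar w)=(-1)^{Ln+\frac{n(n+1)}{2}}\,c^{2n}\,
\frac{\prod_{i<j}b(w_i-w_j)^2\,b(\bar w_i-\bar w_j)^2\,a_i(w_j)\,a_i(\bar w_j)}
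{\prod_{i=1}^n b_i(w_i)\,b_i(\bar w_i)}\prod_{i=1}^n\frac{\Lambda_i}{R_i}\;,
\end{equation}
which is the function $H$ of \cite{Galleas}. In terms of the entire functions
$\Delta_i=R_i\prod_{k=i}^n b_i(w_k)\,b_i(\bar w_k)$, it has the form
\begin{equation}
\label{shape}
\frac{\text{entire function}}{\Delta_1\cdots\Delta_n}\;\prod_{i<j}b(w_i-w_j)\,b(\bar w_i-\bar w_j)\;.
\end{equation}
The contours must enclose the points of $X$ and $Y$ and no other singularity. We therefore call $(X,Y)$
\emph{admissible} if each list has distinct entries modulo $\ii\pi$, and no $\Delta_i$ vanishes at a point with all
$w_k\in X$ and all $\bar w_k\in Y$. Generic pairs are admissible, again because $a/b$ is not constant.

\begin{theorem}[Galleas's off-shell formula]\label{thm:off}
Let $1\le n\le L$, $\sinh\gamma\ne0$, and let $\mu_1,\dots,\mu_L$ be arbitrary. For admissible $(X,Y)$ we have
\begin{equation}
\label{int}
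S_n(X|Y)=\oint\cdots\oint\;\prod_{i=1}^n\frac{\dd w_i}{2\ii\pi}\frac{\dd\bar w_i}{2\ii\pi}\;
\frac{H(w|\bar w)}{\prod_{i,j=1}^n b(w_i-x_j)\,b(\bar w_i-y_j)}\;,
\end{equation}
where each $w_i$ runs over small positively oriented circles around $x_1,\dots,x_n$, and each $\bar w_i$ over such circles
around $y_1,\dots,y_n$.
\end{theorem}

\begin{proof}
By \eqref{shape}, $H$ is holomorphic inside the contours and vanishes when two of the $w_i$, or two of the $\bar w_i$, coincide.
Only orderings $w$ of $X$ and $\bar w$ of $Y$ thus contribute. The residue at such a point is $H(w|\bar w)$ divided by
\[
\prod_{i\neq j}b(w_i-w_j)\,b(\bar w_i-\bar w_j)=\prod_{i<j}b(w_i-w_j)^2\,b(\bar w_i-\bar w_j)^2\;,
\]
and this is the summand of \eqref{sum}.
\end{proof}

\begin{remark}
For fixed contours both sides of \eqref{int} are continuous in $X$ and $Y$. The formula thus persists when some of
the $x_i$ or some of the $y_i$ coincide, as long as the condition on the $\Delta_i$ holds.
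\end{remark}

By Section~\ref{sec:FN} the integral \eqref{int} solves the equations of type A and D. Under the hypothesis of
Lemma~\ref{lem:unique} it is their only solution in $\cP$, up to a constant factor.

\subsection{On-shell formula}
\label{sec:onshell}

No new iteration is needed here, since the Bethe equations can be substituted in the residues. Define
\begin{align}
\Lambda_i^{\on}&=\frac{(-1)^n}{\prod_{k=1}^{i-1}b_k(\bar w_i)}\prod_{k=i}^L a_k(w_i)\prod_{k=i+1}^n a(w_k-w_i)\nonumber\\
&\quad+\frac{\phi_2}{\phi_1}\prod_{k=i}^L b_k(w_i)\prod_{k=i+1}^n a(w_i-w_k)
\prod_{k=1}^{i-1}\frac{a(\bar w_i-\bar w_k)}{a_k(\bar w_i)\,a(\bar w_k-\bar w_i)}\;,\\
H^{\on}&=(-1)^{\frac{n(n+1)}{2}}c^{2n}\prod_{i<j}a(\bar w_i-\bar w_j)\,b(\bar w_j-\bar w_i)\,b(w_j-w_i)\,a_i(w_j)\,a_i(\bar w_j)\nonumber\\
\label{Hon}
&\quad\times\prod_{i=1}^n\frac{\delta(\bar w_i)\,\Lambda_i^{\on}}{b_i(w_i)\,b_i(\bar w_i)\,R_i}\;.
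\end{align}

\begin{theorem}[Galleas's on-shell formula]\label{thm:on}
If $(X,Y)$ is admissible and $Y$ solves \eqref{BA}, then \eqref{int} holds with $H^{\on}$ in place of $H$.
\end{theorem}

\begin{proof}
The denominators of the $\Lambda_i^{\on}$ cancel against factors of \eqref{Hon}, so $H^{\on}$ also has the form
\eqref{shape}. It is then enough to show that $H=H^{\on}$ whenever $\bar w$ is an ordering of $Y$. In that case \eqref{BA} says
\[
\prod_{k=i}^L a_k(\bar w_i)\prod_{k>i}a(\bar w_k-\bar w_i)
=(-1)^{n-1}\frac{\phi_2}{\phi_1}\,\delta(\bar w_i)\prod_{k>i}a(\bar w_i-\bar w_k)
\prod_{k<i}\frac{a(\bar w_i-\bar w_k)}{a_k(\bar w_i)\,a(\bar w_k-\bar w_i)}\;.
\]
We insert this in the first term of \eqref{Li}, and in the second term we write
$\prod_{k\ge i}b_k=\delta/\prod_{k<i}b_k$. Collecting the signs $(-1)^{L-i+1}(-1)^{n-i}(-1)^{n-1}=(-1)^L$, we obtain
\[
\Lambda_i=(-1)^L\,\delta(\bar w_i)\,\Lambda_i^{\on}\prod_{k>i}\frac{a(\bar w_i-\bar w_k)}{b(w_k-w_i)\,b(\bar w_k-\bar w_i)}\;,
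\]
which turns \eqref{H} into \eqref{Hon}.
\end{proof}

\begin{remark}
The 2012 preprint of \cite{Galleas} has the overall sign $(-1)^{(n-1)(L+n/2)}$ in \eqref{Hon}, and otherwise the same expression.
That sign needs correcting: for $n=L=1$ it gives $-c^2$, whereas $\bra{0}C(x)B(y)\ket{0}=c^2$.
\end{remark}

\section{Concluding remarks}
\label{sec:conclusion}

The proof accounts for the shape of the integrand \eqref{H}. The identity \eqref{pair} and its image under
$X\leftrightarrow Y$ are two linear equations for the two unknowns $S_n$ and $S_n'$. Up to simple factors, $R_1$ is the
determinant of this system, and the two terms of $\Lambda_1$ come from its two inhomogeneous terms. The product of the ratios
$\Lambda_i/R_i$ is thus Cramer's rule applied $n$ times.

The argument depends on the removed site having two states. For higher spin or higher rank the analogue of \eqref{pair}
has more terms, and we do not know whether a similar elimination leads to a factorised integrand. It would also be
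interesting to recover the open chain formula of \cite{GalleasOpen} in this way.

\appendix

\section{Exchange symmetry}
\label{app:sym}

By \eqref{yb}, conjugation by $\cR_{kl}(\mu_k-\mu_l)$ interchanges two adjacent factors $\cR_{0k}(u-\mu_k)$ and
$\cR_{0l}(u-\mu_l)$ in a product such as \eqref{mono}. This matrix does not depend on $u$ and is invertible for
generic $\mu_k-\mu_l$. It has $\ket{0}$ and $\bra{0}$ as eigenvectors, with the same eigenvalue. Hence $S_n$ does not
depend on the order of the factors in \eqref{mono}, first for generic $\mu_l$ and then, by continuity, for all.

Now $\cR$ is a symmetric matrix, so the transpose of $\cT(u)$ in all spaces is the product \eqref{mono} in reverse
order. In other words, $C(u)^t$ and $B(u)^t$ are respectively the operators $B(u)$ and $C(u)$ of the reversed chain.
Transposing $\langle X|Y\rangle$, we see that $S_n(X|Y)$ equals $S_n(Y|X)$ of the reversed chain, and therefore of the original one.
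\qed

\section{Removal of one site}
\label{app:site}

Since $\cT(z)=\cR_{01}(z-\mu_1)\,\cT'(z)$, we have, as matrices in the space of the first site,
\begin{equation}
B(z)=\begin{pmatrix}a_1(z)B'(z)&0\\ c\,D'(z)&b_1(z)B'(z)\end{pmatrix},\qquad
C(z)=\begin{pmatrix}b_1(z)C'(z)&c\,A'(z)\\ 0&a_1(z)C'(z)\end{pmatrix}.
\end{equation}
We argue by induction on $n$, the case $n=0$ being trivial. Apply $B(z)$ to \eqref{ket} and $C(z)$ to \eqref{bra}.
The $\up$ components are visibly the required ones. By \eqref{action} for $D'$ and $A'$, the $\dn$ components are $c$ times
\begin{gather*}
\delta'(z)\,a_1(Y)f(z,Y)\,\ket{Y}'
+\sum_j\delta'(y_j)\,a_1(Y_j)f(y_j,Y_j)\big[b_1(z)+a_1(y_j)\,g(y_j,z)\big]\ket{z,Y_j}'\;,\\
\alpha'(z)\,b_1(X)f(X,z)\,\bra{X}'
+\sum_i\alpha'(x_i)\,b_1(X_i)f(X_i,x_i)\big[a_1(z)+b_1(x_i)\,g(z,x_i)\big]\bra{z,X_i}'\;.
\end{gather*}
The two brackets equal $a_1(z)f(y_j,z)$ and $b_1(z)f(z,x_i)$ respectively. This is the identity
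\[
\sinh(r+s)\sinh(r+t)=\sinh r\,\sinh(r+s+t)+\sinh s\,\sinh t
\]
for $(r,s,t)=(\gamma,\,z-\mu_1,\,y_j-z)$ and for $(r,s,t)=(z-x_i,\,x_i-\mu_1,\,\gamma)$.
We have thus obtained \eqref{ket} and \eqref{bra} for the lists $(z,Y)$ and $(z,X)$.
\qed

\section{Uniqueness}
\label{app:unique}

Theorems~\ref{thm:off} and \ref{thm:on} do not depend on this appendix. We evaluate the equations on strings of
shifted inhomogeneities, a device familiar from separation of variables \cite{Sklyanin} and from \cite{TV}.

Let $F\in\cP$ solve \eqref{typeA} and \eqref{typeD}. As noticed in \cite{Galleas}, the residue of \eqref{typeA} at $z=x_i$
gives $F(X|Y)=F(x_i,X_i|Y)$. So $F$ is symmetric in $X$, and likewise in $Y$. By hypothesis the points
$p_{l,s}=\mu_l+(s-1)\gamma$ with $0\le s\le n$ are distinct modulo $\ii\pi$. For $k\in\mathbb{Z}_{\ge0}^L$ with
$|k|=\sum_l k_l\le n$, let $P_k$ be the union of the $L$ strings $p_{l,0},\dots,p_{l,k_l-1}$. We write $e_l$ for the unit vectors.

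\paragraph{Interpolation.} In any one variable, $F$ vanishes identically once it has $L$ zeroes distinct modulo $\ii\pi$.
We use the points $p_{l,k_l}$. For $|k|<n$ and fixed remaining variables $Z,Y$, this gives
\begin{equation}
\label{interp}
F(P_{k+e_l},Z|Y)=0\ \text{ for all } l\quad\Longrightarrow\quad F(z,P_k,Z|Y)=0\ \text{ for all } z\;.
\end{equation}
By descending induction on $|k|$, the function $F(\,\cdot\,|Y)$ is zero if it vanishes at every $P_k$ with $|k|=n$.
The same holds for $F(X|\,\cdot\,)$. From now on $|k|=|k'|=n$.

\paragraph{Equation type A.} At $X=P_k$ every product $\alpha(x_i)f(X_i,x_i)$ vanishes, because either $x_i=\mu_l-\gamma$
or $x_i-\gamma\in X_i$. So \eqref{typeA} at $(P_k|P_{k'})$ becomes
$\alpha(z)[f(P_k,z)-f(P_{k'},z)]\,F(P_k|P_{k'})=0$. The product $\alpha(z)f(P_k,z)$ telescopes to
$\prod_l b(z-p_{l,k_l})$, whose zeroes determine $k$. Hence
\begin{equation}
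\label{diag}
F(P_k|P_{k'})=0\qquad\text{for } k\neq k'\;.
\end{equation}

\paragraph{Equation type D.} Let $k_r=1$ and $k'=k-e_r+e_l$ with $l\neq r$. We claim that
\begin{equation}
\label{move}
F(P_k|P_k)=0\quad\Longrightarrow\quad F(P_{k'}|P_{k'})=0\;.
\end{equation}
Indeed, the assumption and \eqref{diag} give $F(P_k|\,\cdot\,)=0$. Thus \eqref{typeD} at $X=P_k$, $Y=P_{k'}$ reduces to
\[
\sum_i g(x_i,z)\,\delta(x_i)\,f(x_i,X_i)\,F(z,X_i|P_{k'})=0\;.
\]
Here $f(x_i,X_i)=0$ unless $x_i$ is the last point of its string. If $x_i$ ends the string $m\ne r$, then $X_i=P_{k-e_m}$.
Each $k-e_m+e_t$ has a positive $r$-th entry while $k_r'=0$, so $F(z,X_i|P_{k'})=0$ by \eqref{interp} and \eqref{diag}.
Only $x_i=p_{r,0}$ is left. Its coefficient is not zero, since $p_{r,0}$ differs from all $\mu_t=p_{t,1}$ and
$p_{r,1}$ differs from all points of $X_i$, modulo $\ii\pi$. Therefore $F(z,P_{k-e_r}|P_{k'})=0$ for all $z$, and
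$z=p_{l,k_l}$ gives \eqref{move}.

\paragraph{Dimension of the solution space.} Let $k^0=e_1+\dots+e_n$. Any $k$ is reached from $k^0$ by moves of the kind
\eqref{move}: each position $r\le n$ with $k_r=0$ passes its unit to a position that still lacks one. So if
$F(P_{k^0}|P_{k^0})=0$, then $F$ vanishes at all $(P_k|P_{k'})$, and $F=0$ by interpolation. The space of solutions in $\cP$
thus has dimension at most one.

It remains to see that $S_n\neq0$. Setting $x_1=\mu_1$ and $y_1=\mu_1-\gamma$ in Lemma~\ref{lem:site} leaves a single term,
\[
S_n(\mu_1,X_1|\mu_1-\gamma,Y_1)=c^2\,\alpha'(\mu_1)\,\delta'(\mu_1-\gamma)\,a_1(X_1)\,b_1(Y_1)\,S_{n-1}'(X_1|Y_1)\;.
\]
The constant factor is non-zero by hypothesis, so $S_n\neq0$ by induction on $n$. This proves Lemma~\ref{lem:unique}.
\qed

\paragraph{A counterexample.} The hypothesis of Lemma~\ref{lem:unique} cannot simply be dropped. Take $n=L=2$,
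$\gamma=\ii\pi/2$, any $\mu_1,\mu_2$, and $\varphi(X)=\sinh(x_1+x_2-\mu_1-\mu_2)$. By \eqref{ops}, the functions
$[\cA_X(z)+\alpha(z)]\varphi$ and $[\cD_X(z)+\delta(z)]\varphi$ equal $-\cosh(x_1-x_2)$ times the sum of the residues at
$w=z,x_1,x_2$ of
\[
\frac{\chi(w)\,\sinh(z+x_1+x_2-\mu_1-\mu_2-w)}{b(w-z)\,b(w-x_1)\,b(w-x_2)}\;,
\]
with $\chi=\alpha$ and $\chi=\delta$ respectively. This expression is $\ii\pi$-periodic in $w$ and has equal limits as
$\operatorname{Re}w\to\pm\infty$, so the sum vanishes. Hence $\varphi(X)\varphi(Y)\in\cP$ solves both \eqref{typeA} and
\eqref{typeD}. It is not a multiple of the scalar product, which by Lemma~\ref{lem:site} is
$S_2=\cosh^2(\mu_1-\mu_2)\cosh(x_1-x_2)\cosh(y_1-y_2)$. Theorems~\ref{thm:off} and \ref{thm:on} remain valid at this value of $\gamma$.

\end{document}
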